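\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=147mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{defin*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\neu}{\mathcal N}
\newcommand{\linn}{\mathcal D}
\newcommand{\RN}{\mathcal R}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

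\title{When is the twisted $L^2$-Euler characteristic computable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen showed that the twisted $L^2$-Euler characteristic can be computed when the fundamental group is residually finite and satisfies the Atiyah conjecture. We replace residual finiteness by solvability of the word problem, which is necessary, for a class of groups that contains all those treated before and all locally indicable groups. The key step is an algorithm for ranks over the Linnell skew field that needs no spectral estimate in the locally indicable case. We also show that the Atiyah conjecture cannot be dropped: over a single finitely presented residually finite group, the values of the invariant are exactly the differences of right-computable real numbers, and they cannot be approximated by any algorithm.
\end{abstract}

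\section*{Introduction}

Let $X$ be a finite connected CW complex with fundamental group $G$, and let $\phi\colon G\to\ZZ$ be a primitive character. Friedl and L\"uck~\cite{FL19} defined the \emph{twisted $L^2$-Euler characteristic} $\chi^{(2)}(\til X;\phi)$, the alternating sum of the $L^2$-Betti numbers of the associated infinite cyclic cover, and showed that it recovers the Thurston norm of most $3$-manifolds. Chen~\cite[Theorem~5.9]{Che23} gave an algorithm that computes it, provided that $X$ is $L^2$-acyclic and that $G$ is residually finite, torsion-free and satisfies the Atiyah conjecture. His algorithm has since been used to compute the BNS invariants of free-by-cyclic groups~\cite{JKS26}. In this paper we examine the two main assumptions on $G$.

Residual finiteness serves to compute von Neumann ranks. By work of Grabowski~\cite{Gra15}, Groth, and L\"oh and Uschold~\cite{LU22}, the same can be done if $G$ has solvable word problem and satisfies L\"uck's \emph{determinant conjecture}, as sofic groups do. That conjecture supplies the error bound on which these methods depend, and a counterexample to it has recently been announced~\cite{Ope26}. Locally indicable groups satisfy the Atiyah conjecture~\cite{JL20}, but we know of no proof that they are all sofic or satisfy the determinant conjecture (see~\cite{Son26} for one-relator groups). Our first result covers both families, and extensions of one by the other.

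\begin{defin*}
A group $G$ is \emph{admissible} if it is torsion-free, satisfies the Atiyah conjecture, and has a normal subgroup $N$ such that $N$ satisfies the determinant conjecture and $G/N$ is locally indicable.
\end{defin*}

\begin{mainthm}\label{thm:A}
There is an algorithm that, given a finite connected CW complex $X$ with admissible fundamental group $G$ and an oracle for the word problem of $G$, computes the twisted $L^2$-Betti numbers of any given primitive character. If $X$ is $L^2$-acyclic, it also computes the entire function $\chi^{(2)}(\til X;{-})$, as a difference of two polyhedral seminorms.
\end{mainthm}

The subgroup $N$ is not part of the input, and need not be recursively enumerable. Taking $N=G$ recovers Chen's theorem, since the word problem is uniformly solvable in finitely presented residually finite groups. Taking $N=1$ gives every locally indicable group. The oracle is indispensable: for a fixed admissible group, our problem is Turing equivalent to the word problem whenever it is not vacuous (Corollary~\ref{cor:wp}). The core of the proof is the following.

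\begin{mainthm}\label{thm:B}
There is an algorithm that, given a finite generating set of an admissible group $G$, an oracle for its word problem, and a matrix over $\ZZ G$, computes the von Neumann rank of the matrix.
\end{mainthm}

The case $N=G$ is the known one. In general, we list finitary conditions on a pair consisting of a rank function and an ordering of a quotient of $G$. Using Gr\"ater's form~\cite{Gr20} of Hughes' uniqueness theorem~\cite{Hug70}, we show that they force the rank function to be the von Neumann rank. By compactness, a finite search then finds each value.

It is natural to hope that the Atiyah conjecture can be removed as well, at the price of approximating a real number instead of computing an integer. This is what happens for the untwisted $L^2$-Betti numbers of complexes with residually finite fundamental group~\cite{LU22}. We disprove the twisted analogue. A real number is \emph{right-computable} if it is the limit of a computable non-increasing sequence of rationals; many such numbers are not computable.

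\begin{mainthm}\label{thm:C}
There are a finitely presented, residually finite, metabelian group $\Gamma$ and a primitive character $\phi\colon\Gamma\to\ZZ$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item As $X$ ranges over finite $L^2$-acyclic CW complexes with fundamental group $\Gamma$, the numbers $b^{(2)}_n(\til X;\phi)$ are exactly the non-negative right-computable reals, and the numbers $\chi^{(2)}(\til X;\phi)$ are exactly the differences of two right-computable reals.
\item There is a computable sequence $(X_e)$ of such complexes for which $\chi^{(2)}(\til X_e;\phi)$ is $0$ if the $e$-th Turing machine halts, and $1$ otherwise.
\end{enumerate}
\end{mainthm}

The proof uses Grabowski's encoding of machines by matrices over lamplighter groups~\cite{Gra14,Gra15}. He showed that the vanishing of untwisted $L^2$-Betti numbers is undecidable, by making them positive but very small when a machine halts. We use the character $\phi$ to amplify an arbitrarily unlikely event to one of full probability, which rules out even approximation.

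We do not settle the case of an arbitrary torsion-free group that satisfies the Atiyah conjecture and has solvable word problem; see Section~\ref{sec:final}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects background on $L^2$-invariants, and Section~\ref{sec:orders} on skew fields and Conradian orders. We prove Theorem~\ref{thm:B} in Section~\ref{sec:rank}, Theorem~\ref{thm:A} in Section~\ref{sec:euler}, and Theorem~\ref{thm:C} in Section~\ref{sec:noatiyah}. Section~\ref{sec:final} discusses what remains open.

\section{Preliminaries on $L^2$-invariants}\label{sec:prelim}

Groups are countable, modules are left modules, and matrices act on row vectors from the right. The \emph{support} of a matrix over $\ZZ G$ is the union of the supports of its entries. A finite CW complex is given to an algorithm by a presentation of its fundamental group and the boundary matrices of its universal cover; these can be read off from a triangulation.

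\subsection{Ranks and twisted Betti numbers}

The dimension of modules over the von Neumann algebra $\neu(G)$ is additive on short exact sequences and continuous on directed unions~\cite[Theorem~6.7]{Luc02}. The \emph{rank} $\rk_G A$ of a matrix over $\neu(G)$ is the dimension of its image. It does not change if $G$ is replaced by a larger group. A square matrix of full rank is a \emph{weak isomorphism}; it acts injectively on $\neu(G)^n$.

Let $\phi\colon G\to\ZZ$ be primitive, that is, surjective. Let $K=\ker\phi$, choose $t$ with $\phi(t)=1$, and put
\[
\RN=\bigoplus_{j\in\ZZ}\neu(K)t^j\subset\neu(G).
\]
For a finite connected complex $X$ with fundamental group $G$, the twisted $L^2$-Betti numbers~\cite[Section~2]{FL19} are
\[
b^{(2)}_n(\til X;\phi)=\dim_{\neu(K)}H_n\big(\neu(K)\otimes_{\ZZ K}C_*(\til X)\big)
=\dim_{\neu(K)}H_n\big(\RN\otimes_{\ZZ G}C_*(\til X)\big).
\]
When they are finite, $\chi^{(2)}(\til X;\phi)$ is their alternating sum. It extends to all integral characters by homogeneity. For a weak isomorphism $A\in \mathrm M(n,\ZZ G)$ we write
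\[
\delta_\phi(A)=\dim_{\neu(K)}\RN^n/\RN^nA.
\]

\subsection{The Atiyah conjecture}\label{sec:atiyah}

A torsion-free group $G$ satisfies the \emph{Atiyah conjecture} if $\rk_G$ is integer-valued on matrices over $\ZZ G$. We use the following standard consequences; see~\cite[Chapter~10]{Luc02} and~\cite[Section~3]{FL19}.
\begin{itemize}
\item The ring $\ZZ G$ generates a skew field $\linn(G)$ inside the algebra of affiliated operators, the \emph{Linnell skew field}, and $\rk_G$ is the rank over $\linn(G)$.
\item Every subgroup $H$ satisfies the conjecture, and $\linn(H)$ is the skew subfield generated by $H$. Elements of distinct cosets $Hg$ are left linearly independent over $\linn(H)$. In particular, if $N$ is normal, then $\linn(N)$ and $G$ generate a crossed product $\linn(N)*(G/N)$.
\item For $\phi,K,t$ as above, $\linn(G)$ is the Ore skew field of fractions of the skew Laurent polynomial ring $\Lambda=\linn(K)[t^{\pm1}]$. The numbers $b_n^{(2)}(\til X;\phi)$ and $\delta_\phi(A)$ can be computed with $\Lambda$ and $\dim_{\linn(K)}$ in place of $\RN$ and $\dim_{\neu(K)}$.
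\end{itemize}

\subsection{The determinant conjecture}

Let $A$ be a matrix over $\ZZ G$ with $m$ rows, and let $\mu$ be the spectral measure of $AA^*$, which has total mass $m$. The group $G$ satisfies the \emph{determinant conjecture} if $\int_{(0,\infty)}\log x\,d\mu\ge0$ for every such $A$. This holds for sofic groups, and so for residually finite ones~\cite{ES05}.

Put $c=\max\{2,(\sum_{i,j}\|A_{ij}\|_1)^2\}$, so that $\mu$ is supported in $[0,c]$. For $j\ge1$ define
\[
q_j(A)=m-\tr_{\neu(G)}\big((I-c^{-1}AA^*)^{jc^{j+1}}\big).
\]
This rational number is computable from an oracle for the word problem. The next lemma is the usual spectral estimate; compare~\cite{Gra15,LU22}.

\begin{lemma}\label{lem:approx}
We have $q_j(A)\le\rk_GA$ and $q_j(A)\to\rk_GA$. If $\supp A$ lies in a subgroup that satisfies the determinant conjecture, then $\rk_GA\le q_j(A)+2m/j$.
\end{lemma}
\begin{proof}
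Since $\rk_GA=\mu((0,c])$, we have
\[
\rk_GA-q_j(A)=\int_{(0,c]}(1-x/c)^{jc^{j+1}}\,d\mu,
\]
which is non-negative and tends to $0$. The determinant conjecture gives
$0\le -j\log c\cdot\mu((0,c^{-j}])+m\log c$, so $\mu((0,c^{-j}])\le m/j$. On $(c^{-j},c]$ the integrand is at most $e^{-j}\le 1/j$.
\end{proof}

\section{Skew fields and Conradian orders}\label{sec:orders}

\subsection{Rank functions}

A \emph{Sylvester rank function} on a ring $R$ is a non-negative function $\rho$ on matrices over $R$ that vanishes on zero matrices and satisfies
\begin{gather*}
\rho(1)=1,\qquad \rho(AB)\le\min\{\rho(A),\rho(B)\},\\
\rho\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge\rho\begin{pmatrix}A&0\\0&B\end{pmatrix}=\rho(A)+\rho(B).
\end{gather*}

\begin{thm}[Cohn, Malcolmson; see {\cite{Mal80}}]\label{thm:malcolmson}
Every integer-valued Sylvester rank function on $R$ is the rank induced by a homomorphism from $R$ to a skew field $E$ generated by the image of $R$. The rank function determines $E$ up to an isomorphism compatible with the maps from $R$.
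\end{thm}

If $S\subset R$ is a subring, every element $x$ of the skew subfield of $E$ generated by the image of $S$ can be written as $x=uA^{-1}v$. Here $u$ is a row, $v$ is a column, and $A$ is an $n\times n$ matrix that is invertible over $E$, all with entries in $S$~\cite[Chapter~4]{Coh95}. Taking a Schur complement, we see that
\begin{equation}\label{eq:schur}
x\ne0\iff\rho\begin{pmatrix}A&v\\u&0\end{pmatrix}=n+1.
\end{equation}
Such representations of sums and products are given by explicit block triangular matrices. The inverse of $x\neq0$ is minus the last diagonal entry of the inverse of the matrix in~\eqref{eq:schur}.

\subsection{Conradian cones}

\begin{defin}
A subset $P\subset G$ is a \emph{Conradian cone} if $PP\subset P$, $P\cup P^{-1}=G$, the subgroup $N_P=P\cap P^{-1}$ is normal, and $a^{-1}ba^2\in P$ for all $a,b\in P$. We write $g\preceq h$ if $g^{-1}h\in P$.
\end{defin}

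These sets are exactly the preimages of the non-negative cones of Conradian left orders on quotients of $G$. For the fact that the exponent $2$ suffices in Conrad's condition, see~\cite[Section~3]{Nav10}. A group has a Conradian order if and only if it is locally indicable. For this and the following facts, see~\cite[Section~2]{Gr20}.

A subgroup of $G$ is \emph{convex} if it is the preimage of a convex subgroup of $G/N_P$. Convex subgroups are linearly ordered by inclusion, and a pair $C'\subsetneq C$ of consecutive ones is a \emph{convex jump}. The smallest convex subgroup containing a finite set $S\not\subset N_P$ is the upper term of a jump. For every jump $(C',C)$ there is a homomorphism $\psi\colon C\to\RR$ with kernel $C'$ such that $g\preceq h$ implies $\psi(g)\le\psi(h)$. Consequently, $\psi(g)<\psi(h)$ implies $g\preceq h$.

Let $R=F*Q$ be a crossed product of a skew field $F$ with a group $Q$ carrying a Conradian order. Let $E\supset R$ be a skew field generated by $R$. It is called \emph{free} if, for every convex jump $(C',C)$ of $Q$, elements of $C$ from distinct cosets of $C'$ are linearly independent over the skew subfield generated by $F*C'$. Gr\"ater proved that the natural action of $R$ on the space of formal series $F((Q))$ extends to any free $E$, identifying $E$ with the rational closure of $R$ in the endomorphism ring of that space. This gives:

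\begin{thm}[Gr\"ater~{\cite{Gr20}}]\label{thm:graeter}
Any two free skew fields generated by $R$ are isomorphic by a map that is the identity on $R$.
\end{thm}

\section{Computing the von Neumann rank}\label{sec:rank}

Freeness cannot be used directly in a compactness argument, because no finite portion of an order certifies that an element lies in $C'$. We first find a quantitative substitute.

\subsection{Perturbing a nonsingular matrix}

The next lemma is a variant of the degree bound behind Oki's matrix expansion algorithm~\cite{Oki23}. What matters is that the constant depends only on the size of the matrices.

\begin{lemma}\label{lem:stable}
Let $H$ be a finitely generated torsion-free group satisfying the Atiyah conjecture, let $\psi\in\Hom(H,\RR)$, and let $B,B'\in\mathrm M(n,\ZZ H)$. Suppose that $\rk_HB=n$ and that
\[
\psi(g')>(2n-1)\,|\psi(g)|\qquad\text{for all }g\in\supp B,\ g'\in\supp B'.
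\]
Then $\rk_H(B+B')=n$.
\end{lemma}
\begin{proof}
We may assume that $B'\ne0$, so that $\psi\ne0$. The hypothesis consists of finitely many strict homogeneous inequalities. After perturbing and rescaling $\psi$, we may therefore assume that $\psi(H)=\ZZ$. Let $D=\linn(\ker\psi)$, choose $t$ with $\psi(t)=1$, and let $\Lambda_+=D[t]$. Let $d$ be the maximum of $|\psi|$ on $\supp B$, and multiply $B$ and $B'$ by $t^d$. The entries of $B$ are now polynomials of degree at most $2d$. Those of $B'$ lie in the two-sided ideal $J=t^{\nu}\Lambda_+$, where $\nu=2nd+1$.

The matrix $B$ is injective on $\Lambda_+^n$, and it sends the vectors of degree less than $m$ to vectors of degree less than $m+2d$. Hence the latter span a subspace of dimension at most $2nd$ in $\Lambda_+^n/\Lambda_+^nB$. Since $m$ is arbitrary,
\begin{equation}\label{eq:count}
\dim_D\Lambda_+^n/\Lambda_+^nB\le2nd.
\end{equation}

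Suppose that $B+B'$ is singular over $\linn(H)$. Clearing denominators and cancelling a power of $t$, we find $x\in\Lambda_+^n$ with nonzero constant term such that $x(B+B')=0$. The classes of $x,tx,\dots,t^{\nu-1}x$ in $(\Lambda_+/J)^n$ are linearly independent over $D$ and are annihilated by $B$. As $(\Lambda_+/J)^n$ has finite dimension, the cokernel of $B$ on it has dimension at least $\nu$. This cokernel is a quotient of $\Lambda_+^n/\Lambda_+^nB$, contradicting~\eqref{eq:count}.
\end{proof}

\subsection{A characterization of the rank}

\begin{defin}\label{def:solution}
Let $\rho$ assign an integer between $0$ and $\min\{m,n\}$ to each $m\times n$ matrix over $\ZZ G$, and let $P\subset G$. The pair $(\rho,P)$ is a \emph{solution} if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item $\rho$ is a Sylvester rank function.
\item $P$ is a Conradian cone.
\item If $A$ has $m$ rows and $\supp A\subset N_P$, then $q_j(A)\le\rho(A)\le q_j(A)+2m/j$ for all $j\geq1$.
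\item Let $B,B'\in\mathrm M(n,\ZZ G)$, $h\in P\setminus N_P$ and $L\ge1$ satisfy
\[
g^{\pm2n}\preceq h\quad\text{for all }g\in\supp B,\qquad
h\preceq g'\preceq h^L\quad\text{for all }g'\in\supp B'.
\]
If $\rho(B)=n$, then $\rho(B+B')=n$.
\end{enumerate}
\end{defin}

\begin{prop}\label{prop:exist}
If $G$ is admissible, then $(\rk_G,P)$ is a solution for some $P$.
\end{prop}
\begin{proof}
Let $N$ be as in the definition of admissibility, and let $P$ come from a Conradian order on $G/N$. Then (S1) and (S2) hold, and (S3) is Lemma~\ref{lem:approx}.

For (S4), let $C$ be the smallest convex subgroup containing $h$, and let $\psi\colon C\to\RR$ be the homomorphism of the jump $(C',C)$. Then $\psi(h)>0$. By convexity, $\supp B'\subset C$. If $g\in\supp B$, then $1\preceq g^{\varepsilon}\preceq g^{2n\varepsilon}\preceq h$ for some sign $\varepsilon$, so $\supp B\subset C$ as well. For $g\in\supp B$ and $g'\in\supp B'$ we obtain
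\[
(2n-1)|\psi(g)|\le\tfrac{2n-1}{2n}\,\psi(h)<\psi(h)\le\psi(g').
\]
Now apply Lemma~\ref{lem:stable} to the subgroup generated by the two supports.
\end{proof}

There may be many solutions, with different subgroups $N_P$, but they all have the same rank function.

\begin{prop}\label{prop:unique}
If $G$ is torsion-free and satisfies the Atiyah conjecture, then every solution $(\rho,P)$ has $\rho=\rk_G$.
\end{prop}
\begin{proof}
Let $\ZZ G\to E$ be given by Theorem~\ref{thm:malcolmson}. We denote elements of $G$ and their images in $E$ by the same letters. For $H\le G$, let $E_H$ be the skew subfield generated by the image of $H$. Put $N=N_P$ and $R=\linn(N)*(G/N)\subset\linn(G)$.

\emph{Step 1: the map $\ZZ G\to E$ extends to $R$.} Letting $j\to\infty$ in (S3) shows that $\rho=\rk_N$ on matrices over $\ZZ N$. By Theorem~\ref{thm:malcolmson}, there is an isomorphism $\iota\colon\linn(N)\to E_N$ compatible with $\ZZ N$. For $g\in G$, the homomorphisms $x\mapsto\iota(gxg^{-1})$ and $x\mapsto g\iota(x)g^{-1}$ agree on $\ZZ N$, hence on $\linn(N)$. Therefore $\sum x_ig_i\mapsto\sum\iota(x_i)g_i$ is a ring homomorphism $R\to E$.

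\emph{Step 2: if $(C',C)$ is a convex jump, $h_1,\dots,h_k\in C$ lie in distinct cosets of $C'$, and $x_1,\dots,x_k\in E_{C'}$ are nonzero, then $\sum x_ih_i\ne0$.} Let $\psi$ be the homomorphism of the jump. We may assume that $k\ge2$. After reordering and multiplying by a group element on the right, we may also assume that $h_1=1$ and $\psi(h_i)>0$ for $i\ge2$. Taking block sums, write $x_i=uA^{-1}v_i$ over $\ZZ C'$, with $u$ and $A$ independent of $i$. Consider the matrices
\[
B=\begin{pmatrix}A&v_1\\u&0\end{pmatrix},\qquad
B'=\begin{pmatrix}0&\sum_{i\ge2}v_ih_i\\0&0\end{pmatrix},
\]
and let $n$ be their size. By~\eqref{eq:schur} we have $\rho(B)=n$, and we must show that $\rho(B+B')=n$.

The support of $B'$ is a non-empty subset of $C$ on which $\psi$ is positive. Let $h$ be a $\preceq$-least element of it; then $h\in P\setminus N$. Since $\psi$ vanishes on $\supp B$, we have $g^{\pm2n}\preceq h$ for all $g\in\supp B$. If $L\psi(h)$ exceeds all values of $\psi$ on $\supp B'$, then $g'\preceq h^L$ for all $g'\in\supp B'$. Thus (S4) applies.

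\emph{Step 3: the map $R\to E$ is injective.} Let $r=\sum_{i=1}^kx_ig_i$, where the $x_i\in\linn(N)$ are nonzero and the cosets $Ng_i$ are distinct. We show that $r$ has nonzero image by induction on $k$, the case $k=1$ being clear. For $k\ge2$, assume as we may that $g_1=1$. Let $C$ be the smallest convex subgroup containing all the $g_i$, with jump $(C',C)$. The $g_i$ meet at least two cosets of $C'$. Hence $r=\sum_lr_lh_l$, where the $h_l\in C$ lie in distinct cosets of $C'$, and each $r_l\in\linn(N)*(C'/N)$ is nonzero with fewer than $k$ terms. By induction, the $r_l$ map to nonzero elements of $E_{C'}$, and Step~2 applies.

We have shown that $E$ is a free skew field generated by $R$, for the order on $G/N$ defined by $P$. So is $\linn(G)$, by the linear independence of cosets recalled in Subsection~\ref{sec:atiyah}. By Theorem~\ref{thm:graeter}, the two are isomorphic over $R\supset\ZZ G$, so they induce the same rank function.
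\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Using the oracle, we can list without repetition the elements of $G$ and the matrices over $\ZZ G$, and we can compute products, supports and the numbers $q_j$. The pairs $(\rho,P)$ considered in Definition~\ref{def:solution} form a countable product $\Xi$ of finite sets, with one coordinate for each matrix and one for each element of $G$.

An \emph{instance} of (S1)--(S4) is obtained by fixing all the matrices, group elements and integers quantified in one of the conditions. Each instance involves finitely many values of $\rho$ and the membership in $P$ of finitely many elements. It is therefore an explicit condition on finitely many coordinates of $\Xi$, and we can enumerate all instances as $I_1,I_2,\dots$.

Let $A$ be the input. At stage $s$, list all assignments of values to $\rho(A)$ and to the coordinates occurring in $I_1,\dots,I_s$, and keep those that satisfy $I_1,\dots,I_s$. If they all give the same value to $\rho(A)$, output that value. Otherwise go to stage $s+1$.

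By Proposition~\ref{prop:exist}, at each stage some surviving assignment has $\rho(A)=\rk_GA$, so any output is correct. Suppose that the algorithm never stops. Then the sets
\[
\{(\rho,P)\in\Xi\mid I_1,\dots,I_s\text{ hold and }\rho(A)\ne\rk_GA\}
\]
form a decreasing sequence of non-empty closed subsets of the compact space $\Xi$. A point in their intersection is a solution that contradicts Proposition~\ref{prop:unique}.
\end{proof}

\section{Computing the twisted $L^2$-Euler characteristic}\label{sec:euler}

In this section $G$ is admissible and finitely presented, and algorithms have access to an oracle for its word problem.

\subsection{A single character}

Represent elements of $\linn(G)$ in the form $uA^{-1}v$. Theorem~\ref{thm:B} and~\eqref{eq:schur} decide whether such an element is zero, so all skew field operations are effective. Given a primitive character $\phi$, the same is true in $\linn(K)$, using representations over $\ZZ K$. Conjugation by $t^{\pm1}$ is carried out entry by entry.

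It follows that left and right division with remainder are effective in $\Lambda=\linn(K)[t^{\pm1}]$. Here the degree of a Laurent polynomial is the difference between its extreme exponents. The Euclidean algorithm now brings any matrix over $\Lambda$ to diagonal form by invertible row and column operations. In particular we can compute $\delta_\phi(A)$ for any weak isomorphism $A$: it is the sum of the degrees of the diagonal entries.

Next, diagonalize each differential $c_n$ of $\Lambda\otimes_{\ZZ G}C_*(\til X)$. Let $m_n$ be the number of $n$-cells and $r_n$ the number of nonzero diagonal entries of $c_n$. Since $\Lambda$ is a principal ideal domain, the image of $c_n$ is free, and
\[
H_n\oplus\Lambda^{r_n}\simeq\coker c_{n+1}\simeq\Lambda^{m_n-r_{n+1}}\oplus\bigoplus_i\Lambda/\Lambda p_i,
\]
where the $p_i$ are the nonzero diagonal entries of $c_{n+1}$. If $m_n>r_n+r_{n+1}$, then $H_n$ has positive rank and $b_n^{(2)}(\til X;\phi)=\infty$. Otherwise $H_n$ is the torsion submodule of the right-hand side, and $b_n^{(2)}(\til X;\phi)=\sum_i\deg p_i$. This proves the first part of Theorem~\ref{thm:A}.

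\subsection{All characters at once}

Chen computes the whole function when it is a seminorm up to sign, and points out that the degrees of the Laplacians are always seminorms~\cite[Introduction and Section~7.4]{Che23}. The general case follows from the same ideas. The \emph{thickness function} of a polytope $\Pi\subset H_1(G;\RR)$ is $\phi\mapsto\max\phi(\Pi)-\min\phi(\Pi)$.

\begin{lemma}\label{lem:polytope}
Suppose that we can evaluate the thickness function $w$ of an unknown integral polytope $\Pi$ at integral characters. Then we can compute the polytope $\Pi+(-\Pi)$, whose support function is $w$.
\end{lemma}
\begin{proof}
Let $\phi_1,\dots,\phi_r$ be a basis of $\Hom(G,\ZZ)$. The integral polytope $\Pi+(-\Pi)$ lies in the box $\{|\phi_i|\le w(\phi_i)\text{ for all }i\}$, which leaves finitely many candidates. The support functions of two distinct polytopes differ at some integral character. So we enumerate the integral characters and discard the candidates that disagree with $w$, until only one is left.
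\end{proof}

Let $X$ be $L^2$-acyclic. Its combinatorial Laplacians $\Delta_n$ are weak isomorphisms, and by~\cite[Propositions~3.8 and~4.14]{Che23}, which rest on~\cite{FL17,FL19},
\[
\chi^{(2)}(\til X;\phi)=-\frac12\sum_n(-1)^n\,n\,\delta_\phi(\Delta_n).
\]
By Kielak's single polytope theorem~\cite[Theorem~3.14]{Kie20}, for any weak isomorphism $A$ the homogeneous extension of $\phi\mapsto\delta_\phi(A)$ is the thickness function of an integral polytope. Applying Lemma~\ref{lem:polytope} to each $\Delta_n$, and collecting the odd and the even terms, completes the proof of Theorem~\ref{thm:A}.\qed

\begin{remark}
Recent preprints~\cite{JKS26,Che26} show that, for $L^2$-acyclic $X$, each function $b_n^{(2)}(\til X;{-})$ is itself the thickness function of an integral polytope. Given this, Lemma~\ref{lem:polytope} computes each of these functions as well.
\end{remark}

\subsection{The word problem is necessary}

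The following standard construction works over any group.

\begin{lemma}\label{lem:attach}
Let $X_0$ be a finite $L^2$-acyclic complex with fundamental group $\pi$, let $A\in\mathrm M(n,\ZZ\pi)$ be a weak isomorphism, and let $d\ge2$. One can construct a finite $L^2$-acyclic complex $X$ with fundamental group $\pi$ such that, for every primitive $\phi$,
\[
b_d^{(2)}(\til X;\phi)=b_d^{(2)}(\til X_0;\phi)+\delta_\phi(A),
\]
while the other twisted $L^2$-Betti numbers are those of $X_0$.
\end{lemma}
\begin{proof}
Wedge $n$ copies of $S^d$ to $X_0$, and attach $n$ cells of dimension $d+1$ along the $\ZZ\pi$-linear combinations of these spheres given by the rows of $A$. The new chain complex is the direct sum of the old one and of the map $A$, placed in degrees $d+1$ and $d$. This map has full rank and is injective on $\RN^n$.
\end{proof}

\begin{cor}\label{cor:wp}
Suppose that the admissible group $G$ has a primitive character $\phi$ and is the fundamental group of a finite $L^2$-acyclic complex $X_0$. Then computing $\chi^{(2)}(\til X;\phi)$ for finite $L^2$-acyclic complexes $X$ with fundamental group $G$ is Turing equivalent to the word problem of $G$.
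\end{cor}
\begin{proof}
One reduction is Theorem~\ref{thm:A}. For the other, let $w$ be a word; we may assume that $\phi(w)=0$, since otherwise $w\ne1$. The element $A=1-(1-w)t$ is nonzero, hence a weak isomorphism. Its degree $\delta_\phi(A)$ is $0$ if $w=1$ in $G$, and $1$ otherwise. By Lemma~\ref{lem:attach} with $d=2$, this degree is the difference $\chi^{(2)}(\til X;\phi)-\chi^{(2)}(\til X_0;\phi)$.
\end{proof}

There is a finitely presented bi-orderable, hence locally indicable, group with unsolvable word problem~\cite{BG12}. Its product with $\ZZ$ satisfies the hypotheses of the corollary. So residual finiteness cannot simply be deleted from Chen's theorem.

\section{Beyond the Atiyah conjecture}\label{sec:noatiyah}

\subsection{Restrictions on the values}

We first show that the invariant remains well defined, and bound its complexity. For related finiteness and Mayer--Vietoris arguments, see~\cite{JKS26,Che26}.

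\begin{prop}\label{prop:upper}
Let $X$ be a finite $L^2$-acyclic complex with fundamental group $G$, and let $\phi$ be primitive. Then every $b_n^{(2)}(\til X;\phi)$ is finite. If $G$ has solvable word problem and satisfies the determinant conjecture, then these numbers are right-computable.
\end{prop}
\begin{proof}
Write $C=\RN\otimes_{\ZZ G}C_*(\til X)$, $V=H_n(C)$ and $\dim=\dim_{\neu(K)}$. The Laplacians form an injective, null-homotopic chain map $C\to C$. If $Z\subset C_n$ is the module of cycles, then $V$ is thus a quotient of $Z/Z\Delta_n$. This module embeds in $C_n/C_n\Delta_n$: if $x\Delta_n$ is a cycle, then so is $x$, by injectivity of $\Delta_{n-1}$. The count leading to~\eqref{eq:count} uses only injectivity and the additivity and continuity of dimension, so it shows that $\delta_\phi(\Delta_n)<\infty$. Hence $\dim V<\infty$.

After multiplying the bases by powers of $t$, we may assume that all boundary matrices involve only exponents of $t$ in some interval $[0,\ell]$. Let $C^{[a,b]}$ be the subcomplex whose $i$-chains have exponents between $a$ and $b+(\dim X-i)\ell$, where $\dim X$ is the dimension of the CW complex. Put $C^-=C^{(-\infty,0]}$ and $C^+=C^{[0,\infty)}$. Then $C^-+C^+=C$ and $C^-\cap C^+=C^{[0,0]}$.

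Let $V^\pm\subset V$ be the image of $H_n(C^\pm)$. The submodules $t^jV^-$ increase to $V$. They all have the same dimension, because conjugation by $t$ preserves the trace of $\neu(K)$. Hence $\dim V^-=\dim V$, and similarly $\dim V^+=\dim V$. As this number is finite, $\dim(V^-\cap V^+)=\dim V$. By Mayer--Vietoris, $V^-\cap V^+$ is the image of $H_n(C^{[0,0]})$. The kernel of $H_n(C^{[0,0]})\to V$ is the increasing union of the kernels of the maps to $H_n(C^{[-m,m]})$, so
\[
\dim V=\inf_m\beta_m,\qquad
\beta_m=\dim\operatorname{im}\big(H_n(C^{[0,0]})\to H_n(C^{[-m,m]})\big).
\]
Let $\partial_m$ be the $(n+1)$-st differential of $C^{[-m,m]}$, and let $p$ be the coordinate projection with kernel $C_n^{[0,0]}$. Then
\[
\beta_m=\dim Z_n(C^{[0,0]})-\rk_K\partial_m+\rk_K(\partial_mp).
\]
All three terms are determined by ranks of explicit finite matrices over $\ZZ K$. Under the additional hypotheses, Lemma~\ref{lem:approx} computes $\beta_m$ to any precision, uniformly in $m$. The infimum of such a sequence is right-computable.
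\end{proof}

\subsection{The group and its automata}

We use \emph{oracle register machines}. Such a machine has finitely many registers holding natural numbers, initially zero, and an oracle $\xi\in\{0,1\}^{\ZZ}$. An instruction can increment a register, test a register for zero and decrement it if it is positive, branch on the bit $\xi_i$ where $i$ is the content of the first register, or halt. Register machines are universal~\cite{Min67}, and a program can begin by loading the index of any other program. So there is a fixed $r$ such that every oracle algorithm can be effectively converted to a machine with $r$ registers that halts on the same oracles. Put $k=r+2$.

Consider the group
\[
\mathsf B=\mathbb F_2[x^{\pm1},(1+x)^{-1}]\rtimes\ZZ^2,
\]
where the generators of $\ZZ^2$ multiply by $x$ and $1+x$. It is finitely presented~\cite{Bau72,GLSZ00} and metabelian. It is residually finite, being finitely generated and linear over $\mathbb F_2(x)$. It contains the lamplighter group $\mathsf L=\mathbb F_2[x^{\pm1}]\rtimes\ZZ$. We set
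\[
K=\mathsf B^k,\qquad \Gamma=K\times\langle t\rangle,
\]
and let $\phi$ be the projection onto $\langle t\rangle\simeq\ZZ$.

Let $\Omega=(\{0,1\}^\ZZ)^k$, with the uniform product measure $\PP$. We regard $\omega=(\omega^0,\dots,\omega^{k-1})\in\Omega$ as $k$ tapes. For $\gamma\in\ZZ^k$, define the shift $(\sigma^\gamma\omega)^i_j=\omega^i_{j+\gamma_i}$. The Fourier transform sends the $j$-th lamp of the $i$-th factor of $\mathsf L^k$ to the function $(-1)^{\omega^i_j}$. It identifies $L^\infty(\Omega)$ with a subalgebra of $\neu(K)$, in which the rank of a function is the measure of the set where it is nonzero. The elements $u_\gamma$ of $\ZZ^k<\mathsf L^k$ satisfy $u_\gamma fu_\gamma^{-1}=f\circ\sigma^\gamma$.

An \emph{automaton} has one read-only head on each tape and finitely many states. These include an initial state $\mathrm{start}$ and two terminal states $\mathrm{yes}$ and $\mathrm{no}$. For each non-terminal state $q$ and each tuple $a\in\{0,1\}^k$ of scanned symbols, it specifies a new state $q'$ and a displacement $\gamma\in\{-1,0,1\}^k$. Following Grabowski~\cite{Gra14,Gra15}, we form a matrix $T$ indexed by the states, to whose entry $T_{qq'}$ this rule contributes $\mathbf 1_{a}u_\gamma$. Here $\mathbf 1_a$ is the indicator function of $\{(\omega^0_0,\dots,\omega_0^{k-1})=a\}$, so $2^kT$ has entries in $\ZZ K$. Induction on $j$ gives
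\begin{equation}\label{eq:powers}
(T^j)_{\mathrm{start},q}=\sum_\gamma\mathbf 1_{\Omega(j,q,\gamma)}\,u_\gamma,
\end{equation}
where $\Omega(j,q,\gamma)$ is the set of $\omega$ on which the automaton, started with all heads at $0$, performs a $j$-th step and is then in state $q$ with its heads at $\gamma$.

We call tapes $1,\dots,k-1$ the \emph{work tapes}, and tape $k-1$ the \emph{clock}.

\begin{lemma}\label{lem:automaton}
Given a machine $M$ with $r$ registers, one can construct an automaton with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Whenever it enters the state $\mathrm{no}$, all heads are at position $0$.
\item If $M$ does not halt on $\omega^0$, and the clock has a $1$ in some positive position, then the automaton ends in the state $\mathrm{no}$.
\item If $M$ halts on $\omega^0$ after $m$ instructions, and every work tape reads $10^m$ in positions $0,\dots,m$, then the automaton ends in the state $\mathrm{yes}$.
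\end{enumerate}
\end{lemma}
\begin{proof}
If some work tape has a $0$ in position $0$, enter $\mathrm{no}$ at once. Otherwise simulate $M$, storing the content of the $i$-th register as the position of head $i$. Head $0$ copies all moves of head $1$, so it always scans the oracle bit that $M$ may query. Treat the clock as an extra register, incremented before each instruction.

We maintain the invariant that a work head at position $v\ge0$ has only zeros in positions $1,\dots,v$ of its tape. A register is then zero exactly when its head scans a $1$. To decrement a positive register, move its head left. To increment a register, move its head right; if it now scans a $1$, move it back and \emph{abort}. To abort, move each work head left until it scans a $1$, and then enter $\mathrm{no}$. If $M$ halts, enter $\mathrm{yes}$.

Property (1) follows from the invariant. In the situation of (2), the clock eventually forces an abort if none has occurred earlier. In the situation of (3), no register exceeds $m$, so there is no abort.
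\end{proof}

\subsection{Amplifying the halting probability}

\begin{prop}\label{prop:amplify}
Given a machine $M$ with $r$ registers, one can construct a weak isomorphism $A_M$ over $\ZZ\Gamma$ such that $\delta_\phi(A_M)$ is the probability that $M$ does not halt on a uniformly random oracle.
\end{prop}
\begin{proof}
Let $T$ be the matrix of the automaton of Lemma~\ref{lem:automaton}. Choose an integer $c\ge2$ greater than $\sum_{q,q'}\|T_{qq'}\|_1$, so that $cI-T$ is invertible over $\neu(K)$. By~\eqref{eq:powers} and property (1),
\[
y:=\big((cI-T)^{-1}\big)_{\mathrm{start},\mathrm{no}}=\sum_{j\ge0}c^{-j-1}\,\mathbf 1_{\Omega(j,\mathrm{no},0)}
\]
belongs to $L^\infty(\Omega)$. It satisfies $0\le y\le1/2$, and it is nonzero exactly on the set $\Omega_{\mathrm{no}}$ of tapes on which the automaton ends in $\mathrm{no}$.

Let $\gamma=(0,1,\dots,1)$, $s=u_\gamma$ and $\sigma=\sigma^\gamma$. Thus $\sigma$ shifts the work tapes and fixes the oracle. Let $U$ be the matrix unit in position $(\mathrm{no},\mathrm{start})$, and define
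\[
A_M=2^k\,(cI-T-U\,st).
\]
The matrix $2^{-k}(cI-T)^{-1}A_M$ differs from the identity only in the column indexed by $\mathrm{start}$. Its diagonal entry in that column is $1-bt$, where $b=ys$. Column operations over $\RN$ turn it into $\operatorname{diag}(1-bt,1,\dots,1)$. Since $\|bt\|\le1/2$, the matrix $A_M$ is invertible over $\neu(\Gamma)$, and its cokernel over $\RN$ is $\RN/\RN(1-bt)$.

As $t$ is central, this cokernel is obtained from $\bigoplus_i\neu(K)t^i$ by identifying $xt^i$ with $xbt^{i+1}$. It is therefore the colimit of
\[
\cdots\longrightarrow\neu(K)\xrightarrow{\ b\ }\neu(K)\xrightarrow{\ b\ }\neu(K)\longrightarrow\cdots.
\]
The images of the terms form an increasing union, and each is isomorphic to $\neu(K)/\bigcup_j\ker b^j$. Hence $\delta_\phi(A_M)=\lim_j\rk_Kb^j$. Since $b^j=y\,(y\circ\sigma)\cdots(y\circ\sigma^{j-1})\,s^j$, we find
\begin{equation}\label{eq:survive}
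\delta_\phi(A_M)=\PP\{\omega\mid\sigma^i\omega\in\Omega_{\mathrm{no}}\text{ for all }i\ge0\}.
\end{equation}

Fix the oracle $\omega^0$. Almost surely, the clock has infinitely many ones in positive positions. So if $M$ does not halt on $\omega^0$, the event in~\eqref{eq:survive} holds almost surely, by property (2). If $M$ halts after $m$ instructions, then almost surely there is an $i\ge0$ such that all work tapes read $10^m$ starting at position $i$, because disjoint blocks are independent. In this case the event fails almost surely, by property (3). Fubini's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The group $\Gamma$ is finitely presented and residually finite, so it has solvable word problem and satisfies the determinant conjecture. By Proposition~\ref{prop:upper}, no values occur other than those listed in (1).

Choose a finite complex $Y$ with fundamental group $K$. After wedging with spheres of dimensions $2$ and $3$, we may assume that $\chi(Y)=0$. The complex $X_0=Y\times S^1$ is $L^2$-acyclic~\cite[Theorem~1.39]{Luc02}, and $\chi^{(2)}(\til X_0;\phi)=\chi(Y)=0$. Fix an even integer $d>\dim X_0$.

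Let $\beta\in[0,1]$ be right-computable, and let $(\alpha_j)$ be a computable non-decreasing sequence of rationals with limit $1-\beta$. Let $M$ search for a $j$ such that
\[
\sum_{0\le i<j}\xi_i2^{-i-1}+2^{-j}<\alpha_j,
\]
and halt if it finds one. This happens exactly when $\sum_{i\ge0}\xi_i2^{-i-1}<1-\beta$, an event of probability $1-\beta$. By Proposition~\ref{prop:amplify}, $\delta_\phi(A_M)=\beta$. Taking block sums, we realize every non-negative right-computable number as $\delta_\phi(A)$ for some weak isomorphism $A$.

Lemma~\ref{lem:attach} now realizes each such number as $b_d^{(2)}(\til X;\phi)$. Applying that lemma in degrees $d$ and $d+1$ realizes the difference of any two of them as $\chi^{(2)}(\til X;\phi)$. Every difference of right-computable numbers has this form, as we may add the same integer to both terms. This proves (1).

For (2), let $M_e$ ignore its oracle and simulate the $e$-th Turing machine. Obtain $X_e$ from $X_0$ by applying Lemma~\ref{lem:attach} to $A_{M_e}$ in degree $d$. Every step is effective in $e$, and $\chi^{(2)}(\til X_e;\phi)=\delta_\phi(A_{M_e})$ is $0$ or $1$ according to whether the machine halts or not.
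\end{proof}

\section{Final remarks}\label{sec:final}

The group of Theorem~\ref{thm:C} has finite subgroups of unbounded order. A torsion-free example of part (1) would disprove the Atiyah conjecture. On the other hand, some torsion is harmless: if $G$ has a given admissible subgroup of finite index, then Theorem~\ref{thm:A} computes $\chi^{(2)}(\til X;{-})$ from the corresponding finite cover, by multiplicativity~\cite[Section~2]{FL19}.

Our algorithm gains generality, but not speed. The compactness argument gives no explicit bound on its running time, and for experiments the finite quotient heuristics of~\cite{Che23} remain the appropriate tool.

The main remaining question is whether Theorems~\ref{thm:A} and~\ref{thm:B} hold for all torsion-free groups that satisfy the Atiyah conjecture. An algorithm as in Theorem~\ref{thm:B} consults its oracle on only finitely many words, so it makes the rank of each matrix locally constant on the class of marked groups to which it applies. Extending that theorem to all such groups would therefore prove L\"uck's approximation conjecture, in its version for marked groups, within that class. As far as we know, this is open.

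\begin{thebibliography}{GLSZ00}
\small
\bibitem[Bau72]{Bau72} G. Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. 35 (1972).
\bibitem[BG12]{BG12} V. V. Bludov and A. M. W. Glass, \emph{A finitely presented orderable group with insoluble word problem}, Bull. Lond. Math. Soc. 44 (2012).
\bibitem[Che23]{Che23} J. G. Chen, \emph{Computing the twisted $L^2$-Euler characteristic}, arXiv:2310.07024.
\bibitem[Che26]{Che26} J. G. Chen, \emph{On a twisted Singer conjecture}, arXiv:2607.25615.
\bibitem[Coh95]{Coh95} P. M. Cohn, \emph{Skew fields: theory of general division rings}, Cambridge University Press, 1995.
\bibitem[ES05]{ES05} G. Elek and E. Szab\'o, \emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property}, Math. Ann. 332 (2005).
\bibitem[FL17]{FL17} S. Friedl and W. L\"uck, \emph{Universal $L^2$-torsion, polytopes and applications to $3$-manifolds}, Proc. Lond. Math. Soc. 114 (2017).
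\bibitem[FL19]{FL19} S. Friedl and W. L\"uck, \emph{$L^2$-Euler characteristics and the Thurston norm}, Proc. Lond. Math. Soc. 118 (2019).
\bibitem[GLSZ00]{GLSZ00} R. Grigorchuk, P. Linnell, T. Schick and A. \.Zuk, \emph{On a question of Atiyah}, C. R. Acad. Sci. Paris 331 (2000).
\bibitem[Gra14]{Gra14} \L. Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent. Math. 198 (2014).
\bibitem[Gra15]{Gra15} \L. Grabowski, \emph{Vanishing of $\ell^2$-cohomology as a computational problem}, Bull. Lond. Math. Soc. 47 (2015).
\bibitem[Gr\"a20]{Gr20} J. Gr\"ater, \emph{Free division rings of fractions of crossed products of groups with Conradian left-orders}, Forum Math. 32 (2020); arXiv:1910.07021.
\bibitem[Hug70]{Hug70} I. Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. 23 (1970).
\bibitem[JKS26]{JKS26} A. Jaikin-Zapirain, M. Kudlinska and P. S\'anchez-Peralta, \emph{Thurston norm, polytopes and splitting complexity}, arXiv:2606.31774.
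\bibitem[JL20]{JL20} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. 376 (2020).
\bibitem[Kie20]{Kie20} D. Kielak, \emph{The Bieri--Neumann--Strebel invariants via Newton polytopes}, Invent. Math. 219 (2020).
\bibitem[LU22]{LU22} C. L\"oh and M. Uschold, \emph{$L^2$-Betti numbers and computability of reals}, arXiv:2202.03159.
\bibitem[L\"uc02]{Luc02} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.
\bibitem[Mal80]{Mal80} P. Malcolmson, \emph{Determining homomorphisms to skew fields}, J. Algebra 64 (1980).
\bibitem[Min67]{Min67} M. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.
\bibitem[Nav10]{Nav10} A. Navas, \emph{On the dynamics of (left) orderable groups}, Ann. Inst. Fourier 60 (2010).
\bibitem[Oki23]{Oki23} T. Oki, \emph{Computing valuations of the Dieudonn\'e determinants}, J. Symbolic Comput. 116 (2023).
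\bibitem[Ope26]{Ope26} OpenAI, \emph{A counterexample to the group-ring Determinant Conjecture}, preprint, 2026, github.com/openai/math.
\bibitem[Son26]{Son26} J. Son, \emph{Soficity of one-relator groups and reducible presentations}, arXiv:2610.02213.
\end{thebibliography}

\end{document}
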